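\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum zigzag transition in a compressible ion chain:
critical point and critical behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zero-point motion displaces the linear-zigzag transition of a chain of
trapped particles from its classical location. For an infinite chain this
shift has been studied in a nearest-neighbor $\phi^4$ model with frozen
axial motion, where it is known up to a fitted constant. We calculate it
for the microscopic Hamiltonian, with the full range of the interaction
and with the axial phonons, in the limit of a small effective Planck
constant $\eta$. For a planar ion chain the relative shift of the squared
trap frequency is
$\epsilon_c=\eta[1.643\ln(1/\eta)-3.619\ln\ln(1/\eta)+4.69+o(1)]$.
No parameter is fitted. The double logarithm is due to the axial plasmon,
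and for typical ions the shift is a little more than half of that of the
nearest-neighbor model. We also find that the unscreened Coulomb force
stabilizes the Ising critical point against the coupling to the plasmon.
The transition is continuous, the critical velocity remains finite, and
the gap closes as
$|\epsilon-\epsilon_c|/[\ln\ln(1/|\epsilon-\epsilon_c|)]^{1/2}$.
The same calculation locates the Kosterlitz-Thouless point of ions in an
axially symmetric trap and the Ising point of dipoles in an optical lattice.
\end{abstract}

\maketitle

\section{Introduction}

A string of mutually repelling particles buckles into a zigzag when its
transverse confinement is relaxed. The effect was observed in ion storage
rings~\cite{Birkl}, is expected for electrons in quantum wires~\cite{MML}
and for dipolar gases~\cite{Ruhman}, and has been probed with a few ions
close to their motional ground state~\cite{Zhang}. For classical ions it is
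a continuous transition, which occurs when the trap frequency $\nu_t$
reaches a value $\nu_c$~\cite{FCCM}. Quantum fluctuations move it to a
positive value $\epsilon_c$ of $\epsilon=1-\nu_t^2/\nu_c^2$. Their strength
is measured by $\eta=(U_K/U_P)^{1/2}$, where $U_K$ and $U_P$ are the
kinetic and interaction energy scales.

Shimshoni, Morigi and Fishman~\cite{SMF} reduced the planar chain to a
nearest-neighbor $\phi^4$ model and mapped the latter to the quantum Ising
chain. By extrapolating from the strongly ordered regime they estimated
$\epsilon_c\sim\eta^{4/3}$. They also conjectured a Kosterlitz-Thouless
(KT) transition in an axially symmetric trap. Density-matrix
renormalization group (DMRG) studies confirmed the Ising exponents of the
reduced model~\cite{Silvi}. Podolsky {\it et al.}~\cite{Podolsky} then
showed that its critical line is $\epsilon_c\propto\eta\ln(\eta_*/\eta)$.
They calculated the prefactor and fitted $\eta_*$ to DMRG data. To our
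knowledge this is the best available result for the shift.

The reduced model omits the axial motion and distorts the transverse
spectrum away from the soft mode. Since every mode contributes to
$\epsilon_c$ at order $\eta$, the fitted constant does not apply to a real
chain. The axial motion can also change the nature of the transition. It
makes the classical transition of free dipoles weakly first
order~\cite{Cartarius}. In the quantum problem an acoustic phonon is a
marginal perturbation of the Ising point. Depending on the ratio of
velocities, it either drives the critical velocity to zero and the
compressibility to infinity, or leads to phase
separation~\cite{Sitte,Alberton}. These results assume a finite sound
velocity, which a chain of unscreened charges does not have.

In this paper we treat the microscopic Hamiltonian and obtain two results.
The first is the critical line, given by Eq.~(\ref{pinned}) for chains held
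by a periodic potential and by Eq.~(\ref{main}) for free ions. For free
ions the leading logarithm of Ref.~\onlinecite{Podolsky} survives, but it
is followed by a term $\eta\ln\ln(1/\eta)$ which no choice of $\eta_*$
reproduces. The second is the critical behavior of the planar ion chain in
the presence of its plasmon, Eq.~(\ref{gap}).

We match the chain to continuum $\phi^4$ theory, a method familiar from
lattice field theory~\cite{Chang,Milsted,Okuda} and from the dilute Bose
gas~\cite{PRS}. The derivations are controlled expansions at small $\eta$
in the usual sense of field theory, and are not claimed to be
mathematically rigorous. Two inputs are taken from earlier work. One is
that the classical transition is continuous~\cite{FCCM}, so that one may
expand about the linear chain. The other is the critical data of the local
continuum theory, stated in Sec.~\ref{sec:model}.

The field theory is derived in Sec.~\ref{sec:model}. In
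Sec.~\ref{sec:mapping} it is mapped to an Ising chain coupled to the
plasmon, and the renormalization group (RG) flow is solved. The critical
point is calculated in Sec.~\ref{sec:QCP}. Section~\ref{sec:exp} gives
numbers for ions and dipoles, and Sec.~\ref{sec:concl} concludes. Two
appendices contain the self-energy and the numerical constants.

\section{Quantum Field Theory for the Zigzag and Axial Modes}
\label{sec:model}

Consider particles of mass $m$ and mean spacing $a$ on a ring of fixed
length, in the thermodynamic limit. They repel with the potential
$A^2/|{\bf r}|^\alpha$, $\alpha\ge1$, so that $U_P=A^2/a^\alpha$ and
$U_K=\hbar^2/ma^2$. We measure lengths in units of $a$, energies in units
of $U_P$ and frequencies in units of $\omega_0=(U_P/ma^2)^{1/2}$. Then
$\hbar$ is replaced by $\eta$, and
\begin{equation}
H=\sum_j\left[\frac{{\bf p}_j^2}{2}+\frac{\nu_t^2}{2}y_j^2
+\frac{\Omega^2}{2}X_j^2\right]
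+\sum_j\sum_{l\ge1}
\left[(l+X_{j+l}-X_j)^2+(y_{j+l}-y_j)^2\right]^{-\alpha/2}.
\label{H}
\end{equation}
Here $X_j$ is the axial displacement. The transverse displacement $y_j$ has
$n=1$ component in a planar trap and $n=2$ in an axially symmetric one. We
study {\it pinned chains}, for which an optical lattice provides a fixed
$\Omega>0$ (large enough that the classical transition is continuous), and
{\it free ions}, for which $\Omega=0$ and $\alpha=1$. Exchange of particles
is exponentially rare in $1/\eta$ and is neglected. The order parameter
$\phi_j=(-1)^jy_j$ refers to the particle labels, and requires no
translational order~\cite{Ruhman}.

For a pair with relative displacements $X$ and $Y$, the interaction has the
expansion
\begin{equation}
\frac{\alpha[(\alpha+1)X^2-Y^2]}{2l^{\alpha+2}}
+\alpha(\alpha+2)\left[\frac{XY^2}{2l^{\alpha+3}}
+\frac{(Y^2)^2-2(\alpha+3)X^2Y^2}{8l^{\alpha+4}}\right]+\dots
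\label{pair}
\end{equation}
The term linear in $X$ sums to zero. The dots stand for $X^3$, $X^4$ and
higher orders. With $F(q)=2\sum_{l\ge1}(1-\cos lq)/l^{\alpha+2}$ one has
$\nu_c^2=\alpha F(\pi)$. The squared frequencies of $X$ and $\phi$ at wave
number $q$ are $\omega_x^2(q)$ and $r+w^2(q)$, where
\begin{equation}
\omega_x^2=\Omega^2+\alpha(\alpha+1)F(q),\qquad
w^2=\alpha[F(\pi)-F(\pi-q)],\qquad r=-\epsilon\nu_c^2 .
\end{equation}
The anharmonic terms enter through two form factors,
\begin{equation}
g(q)=4\alpha(\alpha+2)\sum_{l\ {\rm odd}}\frac{1+\cos lq}{l^{\alpha+4}},
\qquad
b(q)=4\alpha(\alpha+2)\sum_{l\ {\rm odd}}\frac{\sin lq}{l^{\alpha+3}} .
\label{form}
\end{equation}
At small $q$ we write $w\simeq c|q|$, $g(q)\simeq g$ and
$b\simeq\gamma q$, with $\gamma=(\alpha+2)\nu_c^2$. For ions,
\begin{equation}
\nu_c^2=\tfrac72\zeta(3),\qquad c^2=\ln2,\qquad
g=\tfrac{93}{4}\zeta(5),\qquad\gamma=\tfrac{21}{2}\zeta(3).
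\end{equation}
If the ions are free, the axial mode is the one-dimensional
plasmon~\cite{Schulz},
\begin{equation}
\omega_x^2=v_q^2q^2+O(q^4),\qquad v_q^2=3-2\ln|q| .
\label{plasmon}
\end{equation}

We now identify the terms that matter for $\eta\to0$. Rescale $\phi$ and
$X$ by $\sqrt\eta$. A term of the action with $s$ factors of the strain
$\partial_xX$, $2k$ factors of $\phi$ and $d$ further derivatives then has
a coefficient of order $\eta^{s/2+k-1}$. Its scaling dimension is $s+d$,
and $d$ is even by symmetry. The quartic term becomes strong at momenta of
order $\sqrt\eta$. At that scale the general term has the dimensionless
strength
\begin{equation}
\eta^{s/2+k-1}(\sqrt\eta)^{s+d-2}=\eta^{s+k+d/2-2},
\label{count}
\end{equation}
up to logarithms from the Coulomb tail. Apart from total derivatives, the
exponent is negative only for the mass term $\phi^2$. It vanishes for the
kinetic and harmonic gradient terms, for $g(\phi^2)^2/4$ and for
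$\gamma\phi^2\partial_xX/2$. For all other terms it is at least one. The
strain coupling therefore carries the same power of $\eta$ as the quartic
term, and it must be kept.

Each loop of short-wavelength modes costs a factor $\eta$. Such loops are
negligible except in the mass term, where one loop contributes at the order
of interest. We regularize this loop by a reference mass $M\sim\sqrt\eta$
and put $W=(w^2+M^2)^{1/2}$. Appendix~\ref{app:self} gives the complete
one-loop self-energy of the zigzag mode,
\begin{equation}
\Sigma=\frac{\eta}{2\pi}\int_0^\pi dq\left[
\frac{(n+2)g(q)}{W}-\frac{(\alpha+3)[g-g(q)]}{\omega_x}
-\frac{b^2(q)}{W\omega_x(W+\omega_x)}\right].
\label{Sigma}
\end{equation}

The retained terms are at most quadratic in $X$, which can be integrated
out. With ${\bf x}=(\tau,x/c)$, ${\bf p}=(\omega,cq)$ and
$\varphi=(c/\eta)^{1/2}\phi$ in terms of the original field, the result is
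\begin{equation}
S=\frac12\int d^2x\,[(\nabla\varphi)^2+\tilde r\varphi^2]
+\frac{\eta}{4c}\int\frac{d^2p}{(2\pi)^2}\,[g-D({\bf p})]
:\!|(\varphi^2)_{\bf p}|^2\!:\;,
\label{S}
\end{equation}
\begin{equation}
\tilde r=r+\Sigma,\qquad
D({\bf p})=\frac{\gamma^2q^2}{2[\omega^2+\omega_x^2(q)]},\qquad
D({\bf 0})=0 .
\label{D}
\end{equation}
The last condition expresses the fixed length of the chain. The colons mean
that the one-loop self-energy at zero momentum and mass $M$ is subtracted,
since it is already contained in $\Sigma$. The kernel $D$ is bounded, so a
diagram with $V$ vertices has degree of divergence $2-2V$. This one
subtraction therefore makes the theory ultraviolet finite. By
Eq.~(\ref{count}), the omitted terms change the critical value of $r$ by
$\eta^2$ times powers of $\ln\eta$.

For $D=0$, Eq.~(\ref{S}) is the local theory with interaction
$(\lambda/4)\!:\!(\varphi^2)^2\!:$, where $\lambda=g\eta/c$. This theory has
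an Ising transition for $n=1$ and a KT transition for $n=2$. If one chooses
$M^2=\tilde r$, the transition from the symmetric phase occurs at a
universal ratio $\lambda/M^2=f_n$. At that point
$\rho_n=\langle:\!\varphi^2\!:\rangle$ is universal as well. Recent values
of $f_1$ are $11.09698(31)$~\cite{Vanhecke}, $11.1097(22)$~\cite{Durr} and
$11.09970(5)$~\cite{Okuda}. The $n=2$ constants follow from
Ref.~\onlinecite{PRS}, as shown in Appendix~\ref{app:num}. We use
\begin{equation}
f_1=11.10,\qquad f_2=16.1(4),\qquad\rho_2=0.50 .
\label{f}
\end{equation}
We know of no tabulated value of $\rho_1$ and keep it as a symbol. It will
affect only a term of $\epsilon_c/\eta$ that vanishes as $\eta\to0$. From
now on we fix
\begin{equation}
M^2=\frac{g\eta}{cf_n},
\label{M}
\end{equation}
so that the local theory is critical at $\tilde r=M^2$.

In a pinned chain $D=O(\eta)$ at $p\sim M$, and the local theory applies
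directly. For free ions $D=O(1/L)$ at this scale, where
\begin{equation}
L\equiv v_{q_0}^2=3+\ln\frac{4c^3f_n}{g\eta},\qquad q_0=\frac{M}{2c}.
\label{L}
\end{equation}
Before expanding in $1/L$, we must check that this perturbation stays small
at longer distances.

\section{Mapping to an Ising Chain Coupled to the Plasmon}
\label{sec:mapping}

Let $n=1$. At momenta below $M$ the local theory reduces to the Majorana
fermion of the quantum Ising chain. Lorentz invariance fixes its velocity
to be $c$. The equivalent spin chain thus has exchange and transverse field
$J=h=\eta c/2$ at criticality. The fermion mass, in frequency units, is
$\Delta=\theta(r-r_c)/M$, where $\theta$ is a pure number. A strain shifts
$r$ by $\gamma\partial_xX$. After rescaling $X$ by $\sqrt\eta$, free ions
are therefore described by
\begin{equation}
S_I=\frac12\int d\tau dx\,\Psi^T[\partial_\tau-iu\sigma^z\partial_x
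+(\Delta+\kappa\,\partial_xX)\sigma^y]\Psi
+\frac12\int\frac{d\omega dq}{(2\pi)^2}(\omega^2+v_q^2q^2)|X|^2 ,
\end{equation}
with initial values $u=c$ and $\kappa=\theta\gamma\sqrt\eta/M$. We define
$\chi=\kappa^2/2\pi u$. Its initial value,
$\chi_0=\theta^2\gamma^2f_1/2\pi g$, does not depend on $\eta$. A plasmon
line is bounded by $\kappa^2/v^2$, where $v$ is the running plasmon
velocity. The loop expansion is therefore in powers of $\chi/v^2$, which
starts at $\chi_0/L\ll1$.

For constant $v_q$ this is the model of Sitte {\it et al.}~\cite{Sitte},
whose one-loop calculation we adapt. We eliminate a shell of width $d\ell$
in $\ell=\ln(q_0/q)$ at all frequencies, without rescaling. The fermions in
the shell have the energy density
$-\frac12\int\frac{dq}{2\pi}(u^2q^2+\Delta^2)^{1/2}$, whose
$\Delta$-dependent part is $-\Delta^2d\ell/4\pi u$. On replacing $\Delta$
by $\Delta+\kappa\partial_xX$, this lowers $v^2$ by $\chi\,d\ell$. The
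nonanalytic term $q^2\ln|q|$ is not renormalized, and by
Eq.~(\ref{plasmon}) it raises the running $v^2$ by $2d\ell$.

Plasmon exchange multiplies the frequency, momentum and mass terms of the
fermion by $1+z_1$, $1-z_1$ and $1-z_2$, respectively, where
\begin{align}
z_1&=\int_{\rm shell}\frac{d\omega dq}{(2\pi)^2}
\frac{\kappa^2q^2}{\omega^2+v^2q^2}\,
\frac{u^2q^2-\omega^2}{(\omega^2+u^2q^2)^2}
=\frac{\chi u\,d\ell}{v(u+v)^2},\\
z_2&=\int_{\rm shell}\frac{d\omega dq}{(2\pi)^2}
\frac{\kappa^2q^2}{\omega^2+v^2q^2}\,\frac1{\omega^2+u^2q^2}
=\frac{\chi\,d\ell}{v(u+v)} .
\end{align}
A slowly varying strain acts as a mass, so $\kappa$ and $\Delta$ receive
the same factor $1-z_1-z_2$. Hence
\begin{equation}
\frac{dv^2}{d\ell}=2-\chi,\qquad
\frac{d\chi}{d\ell}=-\frac{2\chi^2}{v(u+v)},\qquad
\frac{d\ln u}{d\ell}=-\frac{2\chi u}{v(u+v)^2},\qquad
\Delta\propto\sqrt{\chi u}.
\label{RG}
\end{equation}
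As a check, drop the Coulomb term $2$. The flows of $u/v$,
$\kappa/v^{3/2}$ and $\Delta/v$ then reproduce the loop terms of
Eqs.~(8)--(10) of Ref.~\onlinecite{Sitte}.

The Coulomb term changes the outcome of the flow. Both $\chi$ and $u$
decrease monotonically. The velocity $v$ decreases only while $\chi>2$,
and during that stage
\begin{equation}
\frac{dv}{d\ln\chi}=\frac{(\chi-2)(u+v)}{4\chi}\le\frac{v+c}{4}.
\end{equation}
Integrating this inequality gives, for all $\ell$,
\begin{equation}
v+c\ge(\sqrt L+c)\min\{1,(2/\chi_0)^{1/4}\}.
\label{bound}
\end{equation}
Thus $\chi/v^2=O(1/L)$ along the entire flow, whatever the value of
$\theta$. The stiffness never vanishes, and the instability found in
Ref.~\onlinecite{Alberton} does not occur.

Next, $v^2\le L+2\ell$, so the integral of
$d\chi^{-1}/d\ell=2/[v(u+v)]$ diverges and $\chi\to0$. It follows in turn
that
\begin{equation}
v^2\simeq2\ell,\qquad\chi\simeq1/\ln\ell,\qquad u\to u_\infty>0 .
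\end{equation}
The last limit holds because $d\ln u/d\ell=O(\ell^{-3/2})$ is integrable.
Higher loops add terms $O(v^{-4})=O(\ell^{-2})$ to the equations for
$\chi^{-1}$ and $\ln u$, and a vanishing term to the equation for $v^2$.
They do not alter these limits. The flow stops at
$\ell\simeq\ln(1/|\epsilon-\epsilon_c|)$, which gives the gap
\begin{equation}
\Delta\propto
\frac{|\epsilon-\epsilon_c|}{\sqrt{\ln\ln(1/|\epsilon-\epsilon_c|)}}\,,
\qquad\epsilon\to\epsilon_c .
\label{gap}
\end{equation}
The correction to the scaling dimension of the order parameter is
$O(\chi/v^2)$. Its integral is $O(\ln\ln\ell)$, so it too produces at most
a power of the double logarithm.

The transition of the planar ion chain is therefore continuous, with Ising
exponents and a finite critical velocity. With screened interactions, in
contrast, the velocity vanishes and the gap is suppressed by a factor
$\exp(-{\rm const}\times\ell^{1/5})$~\cite{Sitte}.

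For $n=2$ the slow variable is the angle $\vartheta$ of the zigzag plane.
Reflection symmetry forbids couplings odd in $\vartheta$. The leading
couplings to the strain have the form $\partial_xX(\partial\vartheta)^2$.
They have dimension three and are irrelevant, so the KT transition
conjectured in Ref.~\onlinecite{SMF} survives the axial motion.

\section{Calculation of the Quantum Critical Point}
\label{sec:QCP}

By Eq.~(\ref{D}), $\nu_c^2\epsilon_c=\Sigma-\tilde r_c$. The first term of
Eq.~(\ref{Sigma}) is evaluated by adding and subtracting its small-$q$
form. Up to $O(M^2\ln M)$,
\begin{equation}
\int_0^\pi\frac{g(q)}{W}dq=\frac gc\ln\frac{2\pi c}{M}+I_1,\qquad
I_1=\int_0^\pi\left[\frac{g(q)}{w}-\frac{g}{cq}\right]dq .
\label{I1}
\end{equation}
The second term involves the convergent integral
\begin{equation}
I_2=(\alpha+3)\int_0^\pi\frac{g-g(q)}{\omega_x}\,dq .
\label{I2}
\end{equation}

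\subsection{Pinned chains}

Here $\tilde r_c=M^2$, and the third term of Eq.~(\ref{Sigma}) converges at
$M=0$ to $I_\Omega=\int_0^\pi b^2dq/[w\omega_x(w+\omega_x)]$. With
Eq.~(\ref{M}) we obtain
\begin{equation}
\epsilon_c=\frac{(n+2)g}{4\pi c\nu_c^2}\,\eta\ln\frac{\eta_*}{\eta},\qquad
\eta_*=\frac{4\pi^2c^3f_n}{g}\exp\left[\frac{2c}{g}
\left(I_1-\frac{I_2+I_\Omega}{n+2}\right)-\frac{4\pi}{(n+2)f_n}\right],
\label{pinned}
\end{equation}
with an error of order $\eta^2$ times logarithms. For $n=1$ the prefactor
is that of Ref.~\onlinecite{Podolsky}. The constant $\eta_*$ is now
determined for every $\alpha$ and $\Omega$.

The nearest-neighbor model corresponds to $g(q)=g$, $w=2c\sin(q/2)$ and
$I_2=I_\Omega=0$. In that case $I_1=(g/c)\ln(4/\pi)$ and
$\eta_*=(64c^3f_1/g)e^{-4\pi/3f_1}$, which is the usual continuum limit of
that lattice model~\cite{Milsted}. For the parameters simulated in
Ref.~\onlinecite{Podolsky} ($c=1$) this gives $\ln\eta_*=3.0$, while the
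fit reported there has $|\ln\eta_*|=2.63$. That fit extends to
$g\eta\approx5$, so it is not a sharp test of the limit.

With the Coulomb values of $c$ and $g$, the nearest-neighbor model has
$\eta_*=11.7$. The actual Coulomb chain at $\Omega\to\infty$ has
$\eta_*=1.45$ (see Appendix~\ref{app:num} for $I_1$).

\subsection{Free ions}

In this subsection $v\equiv\sqrt L$. The third integral in
Eq.~(\ref{Sigma}), which we call $E$, now diverges as $M\to0$. Its regular
part is
\begin{equation}
I_3=\int_0^\pi\left[\frac{b^2}{w\omega_x(w+\omega_x)}
-\frac{\gamma^2}{cq\,v_q(v_q+c)}\right]dq .
\label{I3}
\end{equation}
Up to powers of $M$, the remainder is
$\gamma^2\int_0^\pi q\,dq/[W_0v_q(W_0+v_qq)]$, with
$W_0=(c^2q^2+M^2)^{1/2}$. We compare it with the same integral at $M=0$,
cut off at $q_0$. Since $dq/q=-v_q\,dv_q$, the latter equals
\begin{equation}
\frac{\gamma^2}{c}\int_{q_0}^\pi\frac{dq}{q\,v_q(v_q+c)}
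=\frac{\gamma^2}{c}\ln\frac{v+c}{v_\pi+c}.
\end{equation}
This is the origin of the double logarithm.

The difference between the two integrals comes from $q\sim q_0$. There we
may replace $v_q$ by $v$, with an error $O(L^{-2})$. The substitution
$cq=M\sinh t$ then leads to
\begin{equation}
\frac{\gamma^2}{cv}\int_0^T\frac{\sinh t\,dt}{c\cosh t+v\sinh t}
=\frac{\gamma^2}{cv}\left[\frac{T}{v+c}
-\frac{c}{v^2-c^2}\ln\frac{v+c}{2c}\right]
\end{equation}
for large $T=\ln(q/q_0)$. The term linear in $T$ is the integral at $M=0$.
Therefore
\begin{equation}
E=I_3+\frac{\gamma^2}{c}\left[\ln\frac{v+c}{v_\pi+c}
-\frac{c}{v(v^2-c^2)}\ln\frac{v+c}{2c}\right]+O(L^{-2}).
\label{E}
\end{equation}

It remains to find $\tilde r_c$ to first order in $D$. Divide $D$ into
smooth shells in $\ln p$. Each shell is a short-range perturbation and
displaces the critical point smoothly. A shell at $p\gg M$ has relative
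weight $M^2/p^2$, up to logarithms, because the one-loop term has been
subtracted. A shell at $p\ll M$ generates a fermion mass of at most
$p\chi/v^2$. By Eq.~(\ref{bound}) its relative weight is $O(p/M)$. For
$n=2$ this weight is smaller still, since the coupling is irrelevant.

The shift is thus dominated by $p\sim M$. Both the second order in $D$ and
the variation of $v_q$ contribute only $O(\eta/L^2)$. Moreover, the local
theory is invariant under rotations of ${\bf p}$, so only the angular
average of $D$ enters at first order (compare Ref.~\onlinecite{Okuda}).
This average is
\begin{equation}
\bar D=\frac{\gamma^2}{2}\int_0^{2\pi}\frac{d\psi}{2\pi}\,
\frac{\cos^2\psi}{c^2\sin^2\psi+v^2\cos^2\psi}=\frac{\gamma^2}{2v(v+c)} .
\end{equation}
We may therefore set $D=\bar D$ for all ${\bf p}\ne0$, keeping
$D({\bf 0})=0$.

The resulting model can be reduced to the local one. It consists of a local
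interaction with $\lambda'=\lambda-\eta\bar D/c$ and an infinite-range term
$(\eta\bar D/4c{\cal V})(\int:\!\varphi^2\!:)^2$, where ${\cal V}$ is the
space-time volume. As in the theory of constrained and compressible
magnets~\cite{Fisher}, the infinite-range term is treated exactly by a
saddle point. At criticality it adds $\eta\bar D\rho_n/c$ to $\tilde r$.

The local part is critical when its squared mass, normal ordered at $M'$,
equals $M'^2=\lambda'/f_n$. The tadpoles at $M'$ and at $M$ differ by
$(n+2)\lambda'\ln(M^2/M'^2)/4\pi$. Hence
\begin{equation}
\tilde r_c+\frac{\eta\bar D}{c}\rho_n
=M'^2-\frac{(n+2)\lambda'}{4\pi}\ln\frac{M^2}{M'^2}.
\end{equation}
Expanding in $\bar D$ gives
\begin{equation}
\tilde r_c=M^2-\frac{\eta\bar D}{c}K_n+O(\eta/L^2),\qquad
K_n=\frac1{f_n}+\frac{n+2}{4\pi}+\rho_n .
\label{rc}
\end{equation}

We now collect Eqs.~(\ref{I1}), (\ref{I2}), (\ref{E}) and (\ref{rc}), and
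use $\ln(2\pi c/M)=\ln\pi+(L-3)/2$. The critical line of the free ion chain
is
\begin{equation}
\frac{\epsilon_c}{\eta}=A_nL-B\ln(v+c)+C_n
+\frac{B}{v(v+c)}\left[\pi K_n+\frac{c}{v-c}\ln\frac{v+c}{2c}\right]
+O(L^{-2}),\qquad v=\sqrt L,
\label{main}
\end{equation}
where
\begin{align}
A_n&=\frac{(n+2)g}{4\pi c\nu_c^2}=0.5477\,(n+2),\qquad
B=\frac{\gamma^2}{2\pi c\nu_c^2}=\frac{63\zeta(3)}{4\pi\sqrt{\ln2}}=7.238,\\
C_n&=\frac1{2\pi\nu_c^2}\left\{(n+2)\left[\frac gc
\left(\ln\pi-\frac32\right)+I_1\right]-I_2-I_3
+\frac{\gamma^2}{c}\ln(v_\pi+c)-\frac{2\pi g}{cf_n}\right\}\nonumber\\
&=4.082-1.268\,(n+2)-6.883/f_n .
\end{align}
The integrals are evaluated in Appendix~\ref{app:num}. For the two trap
geometries,
\begin{align}
n=1:&\quad L=\ln(1/\eta)+3.061,\quad C_1=-0.342,\quad K_1=0.329+\rho_1,\\
n=2:&\quad L=\ln(1/\eta)+3.43,\quad C_2=-1.42,\quad K_2=0.88 .
\end{align}
Expanding the $n=1$ result at large $L$ gives the formula in the abstract.
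That expansion converges slowly, and Eq.~(\ref{main}) should be used for
numbers.

In a real planar trap the third direction has a finite frequency
$\nu_z>\nu_c$. By Appendix~\ref{app:self}, it adds to $C_1$ the constant
\begin{equation}
\frac1{2\pi\nu_c^2}\int_0^\pi\frac{g(q)\,dq}{(w^2+\nu_z^2-\nu_c^2)^{1/2}} .
\label{z}
\end{equation}

\section{Experimental realization}
\label{sec:exp}

\subsection{Ion Coulomb crystals}

Singly charged ions of mass number $n_A$ at a spacing of $a_0$ micrometers
have $\eta=1.70\times10^{-4}(n_Aa_0)^{-1/2}$. For $^{24}$Mg$^+$ at
$5\,\mu$m this gives $\eta=1.55\times10^{-5}$, $L=14.1$ for $n=1$, and
$\nu_c/2\pi=2.2$~MHz. The predictions are compared below.
\begin{center}
\begin{tabular}{lc}
\hline\hline
 & $\epsilon_c/\eta$\\ \hline
Estimate of Ref.~\onlinecite{SMF} & $0.27$\\
Nearest-neighbor model, $\eta_*=11.7$ & $22.2$\\
Coulomb chain without axial motion, Eq.~(\ref{pinned}) & $18.8$\\
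Free planar chain, Eq.~(\ref{main}) & $12.4+1.3\rho_1$\\
Free chain in a symmetric trap, Eq.~(\ref{main}) & $20.5$\\
\hline\hline
\end{tabular}
\end{center}
If $\rho_1$ is comparable to $\rho_2$, it contributes about $5\%$. The
expansion parameter is $\bar D/g\approx0.19$. We have not calculated the
coefficient of the $O(L^{-2})$ remainder.

The planar transition lies about $0.2$~kHz below the classical threshold,
compared with about $5$~Hz according to Ref.~\onlinecite{SMF}. The quantum
critical region is set by $M$. It requires a uniform segment longer than
$c/M\approx130$ ions and a temperature below
$\hbar\omega_0M/k_B\approx0.3\,\mu$K. Micromotion shifts the classical
threshold at the percent level~\cite{Zhang}, so $\nu_c$ would have to be
calibrated in the same apparatus.

\subsection{Dipolar gases}

For dipoles in a deep optical lattice ($\alpha=3$, $n=1$,
$\Omega\to\infty$), Eq.~(\ref{pinned}) becomes
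\begin{equation}
\epsilon_c=1.446\,\eta\ln(2.37/\eta).
\end{equation}
The nearest-neighbor model has $18.0$ in place of $2.37$.

Without the lattice the sound velocity is finite, $v^2=12\zeta(3)$, and the
static kernel is $D=\gamma^2/2v^2=1.05\,g$. The net quartic coupling is then
slightly negative. This agrees with the weakly first-order classical
transition of Ref.~\onlinecite{Cartarius}, and places free dipoles outside
the present theory.

\section{Conclusions}
\label{sec:concl}

We have obtained the quantum critical point of the zigzag transition from
the microscopic Hamiltonian, completely through order $\eta$ and without
fitting. For free ions Eq.~(\ref{main}) continues the expansion up to a
remainder $O(\eta/\ln^2\eta)$. In the planar case one of these further
terms contains the universal number $\rho_1$, which is accessible to
continuum variational methods~\cite{Tilloy}.

The axial plasmon has two effects. It lowers the quantum shift by a term
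$\eta\ln\ln(1/\eta)$, which is large for realistic ions. Its logarithmic
stiffness also outgrows the softening caused by critical fluctuations. As a
result the Ising behavior proposed in Ref.~\onlinecite{SMF} holds for the
compressible Coulomb chain, up to double logarithms. A path-integral Monte
Carlo study of Eq.~(\ref{H}) would be a direct test of the critical line.

\appendix

\section{One-loop Self-energy of the Zigzag Mode}
\label{app:self}

Write $\phi_j=\bar\phi+\phi'_j$ with constant $\bar\phi$. The self-energy is
defined by the zero-point energy per particle, $\Sigma\bar\phi^2/2$. Only
pairs with odd $l$ depend on $\bar\phi$, and for these
$Y=\pm(2\bar\phi+\phi'_j+\phi'_{j+l})$. The harmonic averages are
\begin{equation}
\langle(\phi'_j+\phi'_{j+l})^2\rangle
=\frac\eta\pi\int_0^\pi\frac{1+\cos lq}{W}dq,\qquad
\langle(X_{j+l}-X_j)^2\rangle
=\frac\eta\pi\int_0^\pi\frac{1-\cos lq}{\omega_x}dq,
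\end{equation}
where the first refers to one transverse component. Three terms of
Eq.~(\ref{pair}) contribute.

{\it (i)} In $(Y^2)^2$, the quantity $4\bar\phi^2$ multiplies the first
average with a factor $6$ for the component along $\bar\phi$, and a factor
$2$ for a perpendicular component. The sum over odd $l$ gives the first
term of Eq.~(\ref{Sigma}). A gapped perpendicular component gives
Eq.~(\ref{z}).

{\it (ii)} In $X^2Y^2$, the quantity $4\bar\phi^2$ multiplies the second
average. This gives the second term of Eq.~(\ref{Sigma}).

{\it (iii)} The cubic term contains
$2\alpha(\alpha+2)\bar\phi\sum_j\sum_{l\ {\rm odd}}
\phi'_j(X_{j+l}-X_{j-l})/l^{\alpha+3}$.
It mixes $X_q$ and $\phi'_q$ with the matrix element $i\bar\phi\,b(q)$. The
corresponding energy is
\begin{equation}
\frac\eta2\int\frac{d\omega dq}{(2\pi)^2}
\ln\left[1-\frac{\bar\phi^2b^2}{(\omega^2+W^2)(\omega^2+\omega_x^2)}\right]
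\simeq-\frac{\bar\phi^2}{2}\,\frac{\eta}{2\pi}
\int_0^\pi\frac{b^2\,dq}{W\omega_x(W+\omega_x)},
\end{equation}
which is the third term. The uniform strain vanishes at fixed length, so
there is no axial tadpole.

\section{Numerical Constants}
\label{app:num}

The integrands of Eqs.~(\ref{I1}), (\ref{I2}) and (\ref{I3}) vanish at
$q=0$. For free ions, their values at $q=k\pi/12$ are
\begin{center}
\begin{tabular}{c|rrrrrrrrrrrr}
$k$&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$-I_1$&1.850&3.607&5.217&6.643&7.856&8.838&9.571&10.045&10.252&10.185&9.842&9.217\\
$I_2$&2.742&6.139&9.828&13.632&17.406&21.026&24.371&27.331&29.797&31.665&32.840&33.245\\
$-I_3$&3.857&7.834&11.806&15.704&19.482&23.111&26.578&29.888&33.077&36.222&39.474&43.125
\end{tabular}
\end{center}
Simpson's rule gives $I_1=-23.23$, $I_2=61.15$ and $I_3=-70.31$. Doubling
the step changes each value by at most $0.02$.

For $\alpha=3$ one has $\nu_c^2=12.054$, $c=1.6446$ and $g=120.06$. The
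integrand of $-cI_1/g$ at $q=\pi/6,\dots,\pi$ equals $0.1125$, $0.2129$,
$0.2907$, $0.3380$, $0.3488$, $0.3183$. This gives $cI_1/g=-0.773$.

For $n=2$ we use the KT point of a dilute two-dimensional Bose gas with
mass $m_B$, coupling $U$ and temperature $T$. In units $\hbar=k_B=1$, its
critical density and chemical potential are~\cite{PRS}
\begin{equation}
n_c=\frac{m_BT}{2\pi}\ln\frac{\xi}{m_BU},\qquad
\mu_c=\frac{m_BTU}{\pi}\ln\frac{\xi_\mu}{m_BU},\qquad
\xi=380(3),\quad\xi_\mu=13.2(4).
\end{equation}
Writing the Bose field as $\sqrt{m_BT}(\varphi_1+i\varphi_2)$ gives the
local theory with $\lambda=2m_B^2TU$ and bare squared mass $-2m_B\mu$. The
ideal gas at $\mu=-M^2/2m_B$ has
$\langle\varphi^2\rangle_0=(2\pi)^{-1}\ln(2m_BT/M^2)$. At $M^2=\lambda/f_2$
the argument of this logarithm is $f_2/m_BU$. The conditions
$M^2=-2m_B\mu_c+2\lambda\langle\varphi^2\rangle_0$ and
$\rho_2=n_c/m_BT-\langle\varphi^2\rangle_0$ then read
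\begin{equation}
f_2e^{-\pi/f_2}=\xi_\mu,\qquad\rho_2=\frac1{2\pi}\ln\frac{\xi}{f_2},
\end{equation}
which yield the values in Eq.~(\ref{f}).

\begin{thebibliography}{99}
\bibitem{Birkl} G. Birkl, S. Kassner, and H. Walther, Nature {\bf 357}, 310
(1992).
\bibitem{MML} J. S. Meyer, K. A. Matveev, and A. I. Larkin, Phys. Rev. Lett.
{\bf 98}, 126404 (2007).
\bibitem{Ruhman} J. Ruhman, E. G. Dalla Torre, S. D. Huber, and E. Altman,
Phys. Rev. B {\bf 85}, 125121 (2012).
\bibitem{Zhang} J. Zhang, B. T. Chow, S. Ejtemaee, and P. C. Haljan,
arXiv:2206.00490.
\bibitem{FCCM} S. Fishman, G. De Chiara, T. Calarco, and G. Morigi, Phys.
Rev. B {\bf 77}, 064111 (2008).
\bibitem{SMF} E. Shimshoni, G. Morigi, and S. Fishman, Phys. Rev. A
{\bf 83}, 032308 (2011), arXiv:1012.4332; Phys. Rev. Lett. {\bf 106}, 010401
(2011).
\bibitem{Silvi} P. Silvi, G. De Chiara, T. Calarco, G. Morigi, and
S. Montangero, Ann. Phys. (Berlin) {\bf 525}, 827 (2013); P. Silvi,
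T. Calarco, G. Morigi, and S. Montangero, arXiv:1311.2510.
\bibitem{Podolsky} D. Podolsky, E. Shimshoni, P. Silvi, S. Montangero,
T. Calarco, G. Morigi, and S. Fishman, Phys. Rev. B {\bf 89}, 214408 (2014).
\bibitem{Cartarius} F. Cartarius, G. Morigi, and A. Minguzzi, Phys. Rev. A
{\bf 90}, 053601 (2014).
\bibitem{Sitte} M. Sitte, A. Rosch, J. S. Meyer, K. A. Matveev, and
M. Garst, Phys. Rev. Lett. {\bf 102}, 176404 (2009).
\bibitem{Alberton} O. Alberton, J. Ruhman, E. Berg, and E. Altman,
arXiv:1609.02599.
\bibitem{Chang} S.-J. Chang, Phys. Rev. D {\bf 13}, 2778 (1976).
\bibitem{Milsted} A. Milsted, J. Haegeman, and T. J. Osborne,
arXiv:1302.5582.
\bibitem{Okuda} T. Okuda, arXiv:2612.50183.
\bibitem{PRS} N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev.
Lett. {\bf 87}, 270402 (2001).
\bibitem{Schulz} H. J. Schulz, Phys. Rev. Lett. {\bf 71}, 1864 (1993).
\bibitem{Vanhecke} B. Vanhecke, F. Verstraete, and K. Van Acoleyen,
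arXiv:2104.10564.
\bibitem{Durr} S. D\"urr and T. S. H. Kiel, arXiv:2512.16536.
\bibitem{Fisher} M. E. Fisher, Phys. Rev. {\bf 176}, 257 (1968);
A. I. Larkin and S. A. Pikin, Sov. Phys. JETP {\bf 29}, 891 (1969).
\bibitem{Tilloy} A. Tilloy, arXiv:2102.07741.
\end{thebibliography}

\end{document}
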